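\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Lib}{\mathit{Lib}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Queue}{\mathsf{Queue}}
\newcommand{\Stack}{\mathsf{Stack}}
\newcommand{\enq}{\mathsf{enq}}
\newcommand{\deq}{\mathsf{deq}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\emp}{\mathsf{empty}}
\newcommand{\ins}{\mathsf{ins}}
\newcommand{\rem}{\mathsf{rem}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\wrt}{\mathsf{write}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\need}{\mathit{need}}

\title{Linearizability of Queues is Undecidable,\\ Even for Two Threads}
\author{Claude}
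\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
For a finite-state library used by a bounded number of threads,
Linearizability is known to be $\EXPSPACE$-complete when the specification is
regular. This leaves out the two most common specifications, the queue and the
stack. We show that for the FIFO queue the problem is undecidable, already with
two threads and two data values, and that for the stack it is
$\EXPSPACE$-complete. More generally, in a class of containers which includes
deques and priority queues, the problem is decidable exactly for those that do
not contain a FIFO queue.
\end{abstract}

\section{Introduction}

Linearizability~\cite{HW90} is the usual notion of correctness for concurrent
data structures. It requires each execution of a library to be explained by a
sequential execution of the specification, in which every operation takes
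effect between its call and its return. Its standard example, from the original
paper onwards, is the FIFO queue.

Checking a single execution is $\NP$-complete for registers~\cite{GK97}, and
also for queues and stacks~\cite{GBP02}. For queues and stacks it becomes
polynomial when the stored values are distinct~\cite{AGJKM25} or the number of
threads is fixed~\cite{LM26}. For checking all the executions of a finite-state
library with a bounded number of threads, Alur, McMillan and
Peled~\cite{AMP00} gave an $\EXPSPACE$ algorithm when the specification is
regular, and Hamza~\cite{H15} proved the matching lower bound. Without a bound
on the threads the problem is undecidable~\cite{BEEH13}.

These results suggest that bounding the number of threads is enough for
decidability. They do not cover the queue or the stack, however, as these
specifications are not regular. Hamza~\cite{H15} asked for a class of
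specifications, containing these two, on which the complexity drops. The best
answer so far also restricts the libraries. For \emph{data-independent}
libraries, which may copy the values they receive but never examine them,
Bouajjani et al.~\cite{BEEH15} reduce Linearizability of queues and stacks to
state reachability, which is in $\PSPACE$ for a fixed number of threads. This
was extended to priority queues in~\cite{BEW17}. For arbitrary finite-state
libraries, to our knowledge, even decidability was open.

We prove that the class asked for does not exist. In the very model
of~\cite{H15}, the stack is as hard as an arbitrary regular specification, and
the queue is undecidable with two threads. With one thread the queue is
decidable, so the undecidability is caused by the freedom to reorder
overlapping operations.

As in~\cite{BEEH13,H15}, our reduction makes the traces that encode erroneous
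computations linearizable, and as in~\cite{H15} it uses long operations which
can be inserted anywhere among short ones. Those proofs design a specification
that detects the errors, whereas ours is fixed. The new idea is to let the
overlaps carry the data. Our library essentially stores $0101\cdots$, and it
writes and reads a simulated tape only through the instants at which no
operation is running. A wrong read makes such an instant among the enqueues
line up with one among the dequeues. Exactly in that case the queue content has
a second explanation.

Our contributions are:
\begin{itemize}
\item the undecidability of Linearizability for the queue with two threads and
  two values, both numbers being optimal (Theorem~\ref{thm:queue}),
\item its $\EXPSPACE$-completeness for the stack (Theorem~\ref{thm:stack}),
\item a dichotomy showing that, among deterministic containers, FIFO removal is
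  the only source of undecidability (Theorem~\ref{thm:dichotomy}).
\end{itemize}

Section~\ref{sec:def} gives the definitions and introduces scripts, which
describe regular sets of overlap patterns. Section~\ref{sec:scripts} turns
scripts into libraries. Sections~\ref{sec:queue} and~\ref{sec:stack} prove the
lower bounds for the queue and the stack. Section~\ref{sec:upper} proves the
upper bounds and derives the dichotomy.

\section{Definitions}
\label{sec:def}

\subsection{Libraries}

We use the model of~\cite{H15}. There is one shared variable, with a finite
domain and an initial value. A \emph{method} is a finite automaton with an
initial and a final state, whose transitions are labelled $\rd(d)$ or $\wrt(d)$
for $d$ in the domain. A \emph{library} $\Lib$ is a finite set of methods.

In the system $\Lib^k$, $k$ threads call these methods arbitrarily. A
\emph{configuration} gives the value of the variable and says, for each thread,
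whether it is idle or in which state of which method it is. In one step, an
idle thread calls a method and enters its initial state, or a thread in a final
state returns and becomes idle, or a thread takes a transition. A transition
$\rd(d)$ is enabled only when the variable holds $d$, and $\wrt(d)$ sets it to
$d$. Executions start with all threads idle.

The \emph{trace} of an execution is its sequence of calls and returns, each
labelled by its thread and method. An \emph{operation} is a call together with
its return, if any. It is \emph{completed} if it has a return, and \emph{open}
otherwise. An operation \emph{happens before} another if it returns before the
other is called.

\subsection{Linearizability}

A \emph{specification} is a set $S$ of words over the method names, called the
\emph{legal} words.

\begin{definition}[Linearizability]
A \emph{linearization} of a trace is a total order on its completed operations
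and some of its open ones, which respects happens-before. The trace is
\emph{linearizable} if the method names of some linearization form a legal
word. The system $\Lib^k$ is linearizable if all its traces are.
\end{definition}

It is standard that linearizations are the orders obtained by placing a
\emph{linearization point} inside each completed operation and inside some of
the open ones. All our specifications are prefix-closed. Hence a prefix of a
linearizable trace is linearizable: keep the points lying in the prefix.

As in~\cite{H15,BEEH15}, arguments and results are part of the method name.
Thus $\deq(0)$ stands for a dequeue that returns $0$. Our lower bounds do not
depend on this convention, because the violations they exhibit have no open
operation.

\subsection{Containers}

\begin{definition}[Container]
A \emph{container} $\C$ consists of a finite set $K$ of \emph{kinds} and
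finitely many \emph{removal rules}. Given a word of $K^*$, a rule either
\emph{selects} one of its positions or \emph{fails}. Rules must be
\emph{stable}: deleting a position which is not selected does not change the
outcome.
\end{definition}

Stability is a form of the closure under projection used in~\cite{BEEH15}.
Given a finite set $V$ of values, an \emph{item} is a pair in $K\times V$. The
state of the container is a sequence of items, oldest first, and is initially
empty. There are three sorts of methods:
\begin{itemize}
\item $\ins(c,v)$ appends the item $(c,v)$,
\item $\rem_r(c,v)$ is allowed if rule $r$, applied to the sequence of kinds,
  selects an item equal to $(c,v)$, and it deletes that item,
\item $\fail_r$ is allowed if $r$ fails, and it changes nothing.
\end{itemize}
The specification $\C(V)$ is the set of words that can be executed in this way.

The container $\Queue$ has one kind and one rule, which selects the oldest
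item. We write its methods $\enq(v)$, $\deq(v)$, $\emp$. The container $\Stack$
selects the newest item, and its methods are $\push(v)$, $\pop(v)$, $\emp$. In
a deque the kind is the end at which the item was inserted, and removal on the
left selects the newest left item or, if there is none, the oldest right item.
Further examples are priority queues with finitely many priorities and FIFO or
LIFO tie-breaking, their double-ended versions, and mailboxes with selective
receive.

\begin{problem}[Linearizability for $\C$]
Input: A finite set $V$, a library $\Lib$ whose methods are named by letters of
$\C(V)$, and an integer $k$ in unary.

Question: Is $\Lib^k$ linearizable with respect to $\C(V)$?
\end{problem}

We say that $\C$ \emph{contains a queue} if, for some kind $c$, some rule $r$
selects the first position of $cc$. It \emph{contains a stack} if some rule
selects the second position of such a word.

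\begin{lemma}
\label{lem:containers}
\begin{enumerate}
\item If $r$ and $c$ witness that $\C$ contains a queue (a stack), then the
  words of $\C(V)$ over $\ins(c,\cdot)$, $\rem_r(c,\cdot)$, $\fail_r$ are, up
  to renaming, those of $\Queue(V)$ (of $\Stack(V)$).
\item If $\C$ contains no queue, a selected item is always the newest of its
  kind.
\item If some removal can succeed, $\C$ contains a queue or a stack.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r$ select the first position of $cc$. By stability it does not fail on
$c^n$ for any $n\ge1$. If it selected a position $i>1$ there, deleting all
positions but $1$ and $i$ would make it select the second position of $cc$. The
stack is symmetric. (2) Otherwise, keep only the selected item and a newer one
of the same kind. (3) A rule which selects an item of kind $c$ does not fail on
the word $c$, hence it does not fail on $cc$. \qed
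\end{proof}

\subsection{Scripts}

A \emph{round} assigns a method to each of $k$ \emph{slots}, and declares that
some of the slots \emph{end}. A \emph{schedule} is a finite sequence of rounds
in which a slot that does not end has the same method in the next round, if
there is one. Such consecutive occurrences form one operation.

The \emph{trace of a schedule} lists, for each round, the calls of the
operations that begin in it and then the returns of those that end in it, in
slot order, with thread $i$ playing slot $i$. So $e$ happens before $e'$
exactly when $e$ ends in a round earlier than the first round of $e'$. A
schedule is \emph{linearizable} if its trace is.

A \emph{script} is a finite automaton, with transitions labelled by rounds, in
which every path from the initial state spells a schedule. These are the
schedules of the script.

\section{Reduction from Scripts to Linearizability}
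\label{sec:scripts}

Threads have no identifiers and cannot read and write atomically, so two of
them may try to play the same slot. We handle this by a roll call, which can
only finish if the $k$ threads answer for $k$ different slots.

\begin{lemma}
\label{lem:script}
From a script with $k$ slots one can build in polynomial time a library $\Lib$
such that, for every specification, $\Lib^k$ is linearizable if and only if all
the schedules of the script are.
\end{lemma}

\begin{proof}
The shared variable ranges over the states of the script and the pairs $(t,j)$,
where $t$ is a transition and $0<j<2k$. It starts at the initial state. We
write $(t,0)$ and $(t,2k)$ for the source and the target of $t$.

Each method $M$ has an initial state, a final state, and states
$w_1,\dots,w_k$. For each transition $t$ and each slot $i$ to which $t$ assigns
$M$, we add to $M$ a path of four instructions
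\[
 \rd(t,i-1),\quad \wrt(t,i),\quad \rd(t,k+i-1),\quad \wrt(t,k+i).
\]
It can be entered from the initial state and from $w_i$. It leads to the final
state if slot $i$ ends in $t$, and to $w_i$ otherwise. The trace of any
schedule of the script is a trace of $\Lib^k$: let thread $i$ play slot $i$.
This proves one implication.

For the other, call a configuration \emph{ready} if the variable holds a script
state $s$, every operation which did not end in the previous round is in the
state $w_i$ of its slot, and all other threads are idle or in an initial or
final state. The initial configuration is ready.

Run the system from a ready configuration. Until some value $(t,k)$ is written,
no third instruction is enabled, so each thread writes at most once. When
$(t,k)$ is written, following reads back to the writes they read from gives
writes of $(t,1),\dots,(t,k)$, and shows that $t$ leaves $s$. These writes are
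made by $k$ different threads, that is, by all of them. At this instant every
thread therefore holds its own slot of $t$ and waits at its third instruction.
An operation coming from $w_i$ holds slot $i$, and the other slots are held by
new operations. The third and fourth instructions can now only be executed in
slot order, and no first instruction is enabled meanwhile. The last of these
steps writes the target of $t$ and gives a ready configuration.

An execution thus determines a schedule $\sigma$, made of the transitions $t$
for which $(t,k)$ was written. Each operation of $\sigma$ is an operation of
the execution, and is running at the instant $(t,k)$ is written for each of its
rounds $t$. Each completed operation of the execution belongs to $\sigma$ and
ends there. Hence, if one operation of $\sigma$ happens before another in the
execution, it also does in $\sigma$. Every linearization of $\sigma$ is then a
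linearization of the execution. \qed
\end{proof}

\section{Linearizability for the Queue is Undecidable}
\label{sec:queue}

We use two slots and the values $0,1$. For $m\ge1$, the \emph{block} $E_m$ is a
schedule of $2m-1$ rounds. Slot~1 holds a single operation $\enq(0)$ for the
whole block. Slot~2 enqueues the word $1(01)^{m-1}$, one operation per round.
The block $D_m$ is defined in the same way with dequeues. Every operation ends
within its block.

A linearization of a block inserts the long operation somewhere among the short
ones. The sequences of values so obtained are exactly
\begin{equation}
\label{eq:block}
 (10)^j\,(01)^{m-j},\qquad 0\le j\le m .
\end{equation}
Call the pair $01$ \emph{straight} and the pair $10$ \emph{swapped}. A block
thus spells $m$ pairs, with the sole constraint that \emph{a straight pair is
never followed by a swapped one}. This constraint does not cross the boundary
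between two blocks (Fig.~\ref{fig:blocks}).

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=0.62,yscale=0.85]
\draw[|-|] (0,0) -- node[above]{$\enq(0)$} (8,0);
\draw[|-|] (0,-1) -- node[above]{$\enq(1)$} (2.4,-1);
\draw[|-|] (2.8,-1) -- node[above]{$\enq(0)$} (5.2,-1);
\draw[|-|] (5.6,-1) -- node[above]{$\enq(1)$} (8,-1);
\draw[|-|] (11,0) -- node[above]{$\enq(0)$} (14,0);
\draw[|-|] (11,-1) -- node[above]{$\enq(1)$} (14,-1);
\draw[|-|] (14.6,0) -- node[above]{$\enq(0)$} (17.6,0);
\draw[|-|] (14.6,-1) -- node[above]{$\enq(1)$} (17.6,-1);
\end{tikzpicture}
\caption{The schedule $E_2$ (left) spells $0101$, $1001$ or $1010$. The
schedule $E_1E_1$ (right) can also spell $0110$.}
\label{fig:blocks}
\end{center}
\end{figure}

We encode writing a bit $a$ and reading a bit $b$ by
\[
 W_a = E_{1+a}\,E_{3-a}, \qquad\qquad R_b = D_{3-b}\,D_{1+b}.
\]
We need two more schedules, in which each operation lasts one round.
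\begin{itemize}
\item $\Init$ is the round $(\enq(0),\enq(0))$ followed by the round
  $(\deq(0),\enq(1))$. All its linearizations are legal and leave $01$ in the
  queue.
\item $\Test$ is the round $(\deq(1),\enq(0))$. It can be executed on a
  non-empty queue exactly when the oldest value is $1$.
\end{itemize}
A sequence of writes and reads is \emph{safe} if each of its prefixes has at
least as many writes as reads.

\begin{lemma}
\label{lem:cut}
Let $\pi$ be a safe sequence over $W_0,W_1,R_0,R_1$, which writes the bits
$a_1,\dots,a_p$ and reads the bits $b_1,\dots,b_q$. Then $\Init\,\pi$ is
linearizable, and $\Init\,\pi\,\Test$ is linearizable if and only if
$a_t\ne b_t$ for some $t\le q$.
\end{lemma}

\begin{proof}
A linearization takes the blocks one after the other. Number the pairs that go
through the queue from $0$ to $4p$, pair $0$ being the one left by $\Init$. The
$t$-th write enqueues pairs $4t-3,\dots,4t$. The $t$-th read dequeues pairs
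$4t-4,\dots,4t-1$, which are present since $\pi$ is safe. By~\eqref{eq:block},
finding a legal linearization of $\Init\,\pi$ amounts to declaring each pair
straight or swapped so that:
\begin{itemize}
\item pair $0$ is straight, and
\item inside each enqueue block and each dequeue block, no straight pair is
  followed by a swapped one.
\end{itemize}
Declaring all pairs straight proves the first claim. A linearization extends to
$\Test$ exactly when the oldest remaining pair, which is pair $4q$, is swapped.

Call $i$ an \emph{enqueue cut} if $i=0$ or pair $i$ is the last of its enqueue
block. Call it a \emph{dequeue cut} if pair $i$ is the last of its dequeue
block. The cuts are:
\[
\begin{array}{lll}
\text{enqueue:}\quad & 0,\quad 4t-3+a_t,\quad 4t & \quad(1\le t\le p),\\
\text{dequeue:}\quad & 4t-2-b_t,\quad 4t-1 & \quad(1\le t\le q).
\end{array}
\]
Comparing residues modulo $4$, a cut common to both lists must be of the form
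$4t-3+a_t=4t-2-b_t$. So there is a common cut if and only if $a_t\ne b_t$ for
some $t\le q$.

If there is no common cut, then for each $i<4q$ pairs $i$ and $i+1$ lie in the
same enqueue block or in the same dequeue block. By induction all pairs up to
$4q$ are straight, and $\Test$ cannot be executed.

If $i$ is a common cut, then $i<4q$. Declare pairs $0,\dots,i$ straight and all
later pairs swapped. No block contains pairs of both sorts, so the constraints
hold. Pair $4q$ is swapped, and $\Test$ can be executed. \qed
\end{proof}

A \emph{queue machine} is a finite automaton whose transitions are labelled
$!a$ (write $a$) or $?b$ (read $b$), for bits $a,b$. A path from the initial
state is \emph{valid} if, at each moment, the word read is a prefix of the word
written. Queue machines simulate Turing machines, so it is undecidable whether
a valid path reaches a given state (see~\cite{BZ83}). We need the invalid paths
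to be safe as well.

\begin{lemma}
\label{lem:safe}
This problem remains undecidable for queue machines in which every path from
the initial state is safe.
\end{lemma}

\begin{proof}
Add a padding letter $\#$. Using fresh states, replace each transition $?b$ by
the paths spelling $!\#\,(?\#\,!\#)^*\,?b$. Each read is now preceded by a
write of its own, so all paths are safe. Erasing $\#$ maps a valid path between
original states to a valid path of the original machine. Conversely, a valid
original path is simulated by iterating the loop, before each read, once for
each $\#$ at the head of the queue. Finally, encode $0,1,\#$ by $00,01,11$.
\qed
\end{proof}

\begin{theorem}[Queue]
\label{thm:queue}
For every fixed $k\ge2$, it is undecidable whether $\Lib^k$ is linearizable
with respect to $\Queue(\{0,1\})$.
\end{theorem}

\begin{proof}
Take a machine as in Lemma~\ref{lem:safe} and a target state. Build a script
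which performs $\Init$ and then follows the machine, performing $W_a$ for $!a$
and $R_b$ for $?b$. In the target state it may also perform $\Test$ and stop.

Every schedule of the script is either a prefix of some $\Init\,\pi$ with $\pi$
safe, or is $\Init\,\pi\,\Test$ for a safe path $\pi$ to the target. By
Lemma~\ref{lem:cut}, those of the first form are linearizable. One of the
second form is non-linearizable exactly when $a_t=b_t$ for all $t\le q$. For a
safe path, this says that the path is valid. Lemma~\ref{lem:script} now gives
the result for $k=2$.

For $k>2$, fill each extra slot with one operation $\emp$ which begins in the
first round and ends only with $\Test$. These operations can be linearized
first and never change the queue, so they do not affect linearizability. \qed
\end{proof}

\begin{remark}[Optimality]
With one value the queue coincides with the stack, which is decidable by
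Theorem~\ref{thm:stack} below. With one thread, the question is whether a
regular language is included in $\Queue(V)$. A word is illegal exactly when
some prefix has more dequeues than enqueues, or an $\emp$ follows a prefix
where their numbers differ, or the $j$-th enqueue and the $j$-th dequeue carry
different values for some $j$. A nondeterministic one-counter automaton can
check each condition. So the illegal words form a context-free language, and
the inclusion is decidable.
\end{remark}

\begin{remark}[Wait-free libraries]
Like that of~\cite{H15}, our library may block. A finite-state library has to
refuse some operations, since it cannot store arbitrary contents, but it need
not refuse them by blocking. Suppose that operations may abort without effect,
that results are announced on return, and that an instruction may read and
write atomically. Then the theorem holds for libraries whose operations all
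return within two instructions.

Let the variable hold a state of an automaton generating the traces of the
two-slot script, or a sink. In its first instruction, an operation takes a
transition of this automaton that calls it, and records the slot and the
result. It aborts if there is no such transition. In its second instruction, it
takes the transition that returns from that slot, or writes the sink if there
is none. The trace of every schedule is still a trace of the library.
Conversely, in any execution the operations that take a slot are those of a
prefix of such a trace, with no additional happens-before constraint. If the
prefix stops before $\Test$, the order of the first instructions is a legal
linearization, with all pairs straight. Otherwise Lemma~\ref{lem:cut} provides
one, unless the simulated path is valid.
\end{remark}

\section{Linearizability for the Stack is $\EXPSPACE$-hard}
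\label{sec:stack}

We reduce from the following problem, which Hamza~\cite{H15} proved
$\EXPSPACE$-hard.

\begin{problem}[Letter Insertion]
Input: A nondeterministic finite automaton over an alphabet $\Gamma\uplus A$.

Question: Can every word of $\Gamma^*$ be made into an accepted word by
inserting each letter of $A$ exactly once?
\end{problem}

\begin{lemma}
\label{lem:hard}
Linearizability with respect to $\Stack(V)$ is $\EXPSPACE$-hard for a fixed set
$V$ of five values.
\end{lemma}

The proof takes the rest of this section. We turn a word $w$ into a formula,
and the formula into a schedule which is linearizable exactly when the formula
is satisfiable. As in the $\NP$-hardness proofs of~\cite{GK97,GBP02}, the
choices come from repeated values. Here a single small script must also produce
the schedules for all $w$.

\paragraph{From words to formulas.}
A \emph{situation} is a pair $(q,U)$, where $q$ is a state of the automaton and
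$U\subseteq A$ is the set of letters inserted so far. Consider these relations:
\begin{itemize}
\item $I$: the state $q$ is reached from an initial state by reading the
  letters of $U$ once each, in some order,
\item $T_\gamma$, for $\gamma\in\Gamma$, from $(q,U)$ to $(q',U')$: we have
  $U\subseteq U'$, and $q'$ is reached from $q$ by reading $\gamma$ and then
  the letters of $U'\setminus U$ once each, in some order,
\item $F$: the state $q$ is accepting and $U=A$.
\end{itemize}
They are in $\NP$, so the Cook--Levin construction expresses them in polynomial
time by CNF formulas with auxiliary variables. Let $X_0,X_1,\dots$ be disjoint
groups of $n$ variables, where $n$ is polynomial and large enough for a group
to hold a situation and the auxiliary variables of one formula. For
$w=\gamma_1\cdots\gamma_m$ let
\[
 \Phi_w = I(X_0)\wedge T_{\gamma_1}(X_0,X_1)\wedge\dots\wedge
 T_{\gamma_m}(X_{m-1},X_m)\wedge F(X_m,X_{m+1}).
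\]
The conjuncts are numbered $0,\dots,m+1$. Conjunct $j$ takes its auxiliary
variables from $X_j$, and $F$ tests the situation of $X_m$. Then $\Phi_w$ is
satisfiable exactly when the letters of $A$ can be inserted into $w$. We may
assume that every conjunct has a clause, and that clauses are non-empty and
mention no variable twice.

\paragraph{Laying out the formula.}
Fix $2n$ \emph{positions}, split into two banks of $n$, and assign $X_j$ to
bank $j\bmod 2$. List the clauses of $\Phi_w$ conjunct by conjunct. For each
clause create a \emph{row} of $2n$ fresh variables, one per position, and
rewrite the clause on the variables of its row.

Join consecutive rows by \emph{wires}, one per position, each stating that the
two variables at that position are equal. There is one exception: between the
last row of conjunct $j-1$ and the first row of conjunct $j$, bank $j\bmod2$
has no wires. The resulting system $\Psi_w$ of clauses and wires is satisfiable
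if and only if $\Phi_w$ is.

Order the variables row by row, by increasing position in even rows and by
decreasing position in odd rows. A wire between rows $\rho$ and $\rho+1$ has
\emph{parity} $\rho\bmod 2$. Viewed as intervals of this order, \emph{two wires
of the same parity are nested or disjoint, and share no endpoint}.

\paragraph{Needs and tokens.}
Let $V=\{\star\}\cup\{0,1\}^2$. For a variable $x$ and a bit $b$, the set
$\need(x,b)\subseteq V$ consists of:
\begin{itemize}
\item $\star$, if the clause of the row of $x$ has a literal made false by
  $x=b$,
\item $(p,b)$, if $x$ is the left end of a wire of parity $p$,
\item $(p,1-b)$, if $x$ is the right end of a wire of parity $p$.
\end{itemize}
A variable is the end of at most one wire of each parity. So $\need(x,0)$ and
$\need(x,1)$ are disjoint, and each has at most three elements.

A \emph{token} has a value in $V$ and a \emph{range}, which is an interval of
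variables. A clause with $\ell$ literals provides $\ell-1$ tokens of value
$\star$, whose range is its row. A wire of parity $p$ from $x$ to $y$ provides
two tokens with range $[x,y]$, of values $(p,0)$ and $(p,1)$.

The \emph{needs} of an assignment $\alpha$ are the pairs $(x,v)$ with
$v\in\need(x,\alpha(x))$. We say that $\alpha$ is \emph{supplied} if each need
$(x,v)$ can be served by a token of value $v$ whose range contains $x$, no
token being used twice.

\begin{lemma}
\label{lem:supply}
An assignment is supplied if and only if it satisfies $\Psi_w$.
\end{lemma}

\begin{proof}
The needs of value $\star$ in a row correspond to the false literals of its
clause, and only the $\ell-1$ tokens of that clause can serve them. This is
possible exactly when the clause is satisfied.

A wire of parity $p$ from $x$ to $y$ creates two needs, of values
$(p,\alpha(x))$ and $(p,1-\alpha(y))$. Its own tokens can serve them exactly
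when $\alpha(x)=\alpha(y)$. It remains to show that if $\alpha$ is supplied,
each wire is served by its own tokens. The wires of parity $p$ create as many
needs as tokens, so all their tokens are used. We argue by induction on
nesting. The needs of parity $p$ strictly between $x$ and $y$ belong to wires
nested in $[x,y]$, and are served by the tokens of those wires. The two tokens
of $[x,y]$ must therefore serve $x$ and $y$. \qed
\end{proof}

\paragraph{The schedule.}
The \emph{gadget} $G_x$ of a variable $x$ is the following sequence of
operations:
\begin{enumerate}
\item one operation $\emp$,
\item pushes of the values of $\need(x,0)$, then of those of $\need(x,1)$,
\item pops of the values of $\need(x,0)$, then of those of $\need(x,1)$, each
  set in the reverse of the order in which it was pushed.
\end{enumerate}
In the schedule $\sigma_w$, slot~1 executes the gadgets of all the variables in
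order, one operation per round. After each gadget it executes one more $\emp$,
called a \emph{barrier}.

A token of value $v$ and range $[x,y]$ is represented by two operations,
$\push(v)$ and $\pop(v)$. Both last from the first round of $G_x$ to the last
round of $G_y$. We reserve $4n$ slots for the clause tokens, and four slots for
each parity and position for the wire tokens, so that $k=20n+1$. A slot which
holds no token during a gadget or a barrier holds a \emph{filler} $\emp$ for
exactly that gadget or barrier.

\begin{lemma}
\label{lem:schedule}
The schedule $\sigma_w$ is linearizable if and only if some assignment is
supplied.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Cut a legal linearization at the barriers. The piece of $x$
contains $G_x$, some fillers, and some operations of tokens whose range
contains $x$. The stack is empty at both ends of the piece, so each value is
pushed there as often as it is popped. The same is true of $G_x$. Hence if the
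piece has no token push of a value, it has no token pop of that value either.

Suppose that $v\in\need(x,0)$ and $v'\in\need(x,1)$ both have no token push in
the piece. Then the only operations on these two values in the piece are
$\push(v)\,\push(v')\,\pop(v)\,\pop(v')$, in this order, which is illegal. So
for some bit $\alpha(x)$, the piece contains a token push for every value of
$\need(x,\alpha(x))$. Each token push lies in only one piece, so $\alpha$ is
supplied.

$(\Leftarrow)$ Let $\alpha$ be supplied. For each need $(x,v)$, place the pop
of the token serving it just after the $\push(v)$ of $G_x$, and the push of
this token just before the $\pop(v)$ of $G_x$. These adjacent push--pop pairs
leave the stack unchanged. The remaining pushes and pops of $G_x$ concern
$\need(x,1-\alpha(x))$ and are well nested. So each gadget is legal and leaves
the stack empty. Place each unused token, as a push followed by a pop, and each
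filler at the start of its first round, where the stack is empty. Every
operation is now placed in one of its own rounds, so the order respects
happens-before. \qed
\end{proof}

\paragraph{The script.}
To produce the next round of $\sigma_w$, it is enough to know the current
formula ($I$, $T_\gamma$ or $F$), the current clause, the parities of the
conjunct number and of the row number, the current position, and the step
reached in the gadget or barrier. These data take polynomially many values, and
we use them as the states of a script. At the end of $I$ or of a $T_\gamma$,
the script chooses any $T_{\gamma'}$ or $F$ as the next conjunct. It stops
after $F$.

The schedules of this script are the prefixes of the $\sigma_w$ for
$w\in\Gamma^*$. By Lemmas~\ref{lem:supply} and~\ref{lem:schedule}, they are all
linearizable exactly when the instance of Letter Insertion is positive. With
Lemma~\ref{lem:script}, this proves Lemma~\ref{lem:hard}. \qed

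\medskip
The linearizations built above never stack more than four items. So the lower
bound also holds for the stack of capacity four, which is a fixed deterministic
finite automaton.

\section{Containers without a Queue are Decidable}
\label{sec:upper}

A finite-state library may fill a container without bound. We show that if it
is correct, it can only remove a bounded number of items more than it inserts
in any stretch of time. Without FIFO removal, the old items are then out of
reach.

Fix $\Lib$ and $k$. Let $G$ be the graph of reachable configurations of
$\Lib^k$. Its number $N$ of nodes is exponential in the input, and polynomial
when $k$ is fixed. For a kind $c$, the \emph{$c$-balance} of a word of methods
is its number of insertions of kind $c$ minus its number of removals of kind
$c$. For a trace or a path of $G$, we count these operations at their returns.
A cycle of $G$ is \emph{negative} if its $c$-balance is negative for some $c$.
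Negative cycles can be detected in time polynomial in $N$. Let $B=N+2k$.

\begin{lemma}
\label{lem:shallow}
If $G$ has a negative cycle, then $\Lib^k$ is not linearizable. Otherwise, for
every kind $c$, each factor of a trace has $c$-balance greater than $-N$, and
each factor of a linearization of a trace has $c$-balance greater than $-B$.
\end{lemma}

\begin{proof}
Fix linearization points for a trace. At any time, the operations linearized so
far are those that have returned and at most $k$ others. So the $c$-balances of
corresponding prefixes of the trace and of the linearization differ by at most
$k$.

A legal word has non-negative $c$-balance. Iterating a negative cycle gives a
trace of $c$-balance below $-k$, which is therefore not linearizable. If there
is no negative cycle, decompose any path into cycles and a simple path. Its
$c$-balance is at least $-(N-1)$. A factor of a linearization is the difference
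of two prefixes, so its $c$-balance is at least $-(N-1)-2k$. \qed
\end{proof}

Let $\C_B(V)$ be defined like $\C(V)$, except that when an insertion produces
$B+1$ items of one kind, the oldest item of that kind is discarded.

\begin{lemma}
\label{lem:truncate}
Suppose that $\C$ contains no queue. Let $u$ be a word in which every factor
has $c$-balance greater than $-B$ for every $c$. Then $u\in\C(V)$ if and only
if $u\in\C_B(V)$.
\end{lemma}

\begin{proof}
Run both containers on $u$. We maintain that the state of $\C_B$ is obtained
from that of $\C$ by deleting some of the oldest items of each kind, but never
the newest item of a kind. By Lemma~\ref{lem:containers}(2) and stability,
every rule then has the same outcome in both states. So the next letter is
allowed in both or in neither, and a removal deletes the same item in both.

It remains to see that $\C_B$ does not run out of items of a kind $c$ while
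$\C$ still has some. If no item of kind $c$ has been discarded, both have the
same items of that kind. Otherwise $\C_B$ had $B$ of them just after the last
discard. The factor read since then has $c$-balance greater than $-B$, so at
least one is left. \qed
\end{proof}

\begin{lemma}
\label{lem:decidable}
If $\C$ contains no queue, Linearizability for $\C$ is in $2\EXPSPACE$.
\end{lemma}

\begin{proof}
Reject if $G$ has a negative cycle. Otherwise, by Lemmas~\ref{lem:shallow}
and~\ref{lem:truncate}, we may replace $\C(V)$ by $\C_B(V)$. The latter is
recognized by an automaton with at most $(|K||V|+1)^{|K|B}$ states. This
automaton is computable: the outcome of a rule is determined by the newest item
of each kind, hence by a finite table.

We then proceed as in~\cite{AMP00}. The linearizable traces are recognized by a
nondeterministic automaton that guesses linearization points. It stores a state
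of $\C_B(V)$ and, for each thread, the running method and whether it has been
linearized. Its size is doubly exponential. Inclusion of the traces of $G$ in
its language can be checked in space polynomial in the sizes of the two
automata. \qed
\end{proof}

For the stack we can save an exponential. Lee and Mathur~\cite{LM26} use the
context-freeness of the stack to check a single trace. To check all traces we
must complement, and for this we need more than context-freeness.

A pushdown automaton is \emph{visibly pushdown} if each input letter dictates
whether it pushes one symbol, pops one symbol (or finds its stack empty), or
leaves its stack alone. Alur and Madhusudan~\cite{AM04} show that such an
automaton can be determinized. In their construction, states and stack symbols
are described by polynomially many bits in the size of the original automaton,
and transitions are computable in polynomial time.

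\begin{lemma}
\label{lem:vpa}
The $k$-thread traces that are linearizable with respect to $\Stack(V)$ are
recognized by a visibly pushdown automaton of size exponential in $k$ and
$|V|$, which depends only on $k$ and $V$. It pushes on the returns of pushes
and pops on the returns of pops.
\end{lemma}

\begin{proof}
The automaton guesses linearization points and simulates the specification,
whose stack we pad with infinitely many blanks at the bottom. Its control state
records the running method of each thread and whether it has been linearized.
Let $i$ and $j$ be the numbers of running pushes and of running pops that are
already linearized. The control state also holds a \emph{buffer} with the top
$k+1+i-j$ symbols of the simulated stack. This number lies between $1$ and
$2k+1$. The symbols below the buffer are on the stack of the automaton, an
empty stack standing for blanks.

Linearizing a push adds its value on top of the buffer. Linearizing a pop
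checks and deletes the top symbol. Linearizing $\emp$ checks that the top
symbol is blank. These silent moves concern only the control state, so they can
be eliminated. An operation may return only once it is linearized. When a push
returns, $i$ decreases, and the lowest symbol of the buffer moves to the stack.
When a pop returns, $j$ decreases, and the top symbol of the stack moves to the
bottom of the buffer. All states are accepting. \qed
\end{proof}

\begin{theorem}[Stack]
\label{thm:stack}
Linearizability for $\Stack$ is $\EXPSPACE$-complete, and is already
$\EXPSPACE$-hard with five values. When $k$ and $V$ are both fixed, it is
decidable in polynomial time.
\end{theorem}

\begin{proof}
Hardness is Lemma~\ref{lem:hard}. For membership, reject if $G$ has a negative
cycle. Otherwise guess a path of $G$ step by step, and run on its trace the
determinization of the automaton of Lemma~\ref{lem:vpa}, looking for a
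non-accepting state. Keep only the top $N$ stack symbols. By
Lemma~\ref{lem:shallow}, a discarded symbol is never needed again. We store at
most $N$ symbols, each of exponential size, so this is a nondeterministic
exponential-space search for a violation. Savitch's theorem gives the bound.

When $k$ and $V$ are fixed, the complemented automaton is fixed and $G$ has
polynomial size. Emptiness of their product, which is a pushdown automaton, is
decidable in polynomial time. \qed
\end{proof}

Putting the lower and upper bounds together gives the classification.

\begin{theorem}[Dichotomy]
\label{thm:dichotomy}
Let $\C$ be a container.
\begin{enumerate}
\item If $\C$ contains a queue, Linearizability for $\C$ is undecidable, for
  every fixed $k\ge2$ and every fixed $V$ with at least two values.
\item Otherwise, Linearizability for $\C$ is in $2\EXPSPACE$. Unless no removal
  can ever succeed, it is $\EXPSPACE$-hard for every fixed $V$ with at least
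  five values.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:decidable}. By Lemma~\ref{lem:containers},
the scripts of Theorem~\ref{thm:queue} in case~(1), and those of
Lemma~\ref{lem:hard} in case~(2), can be read as scripts over the methods of
$\C(V)$, with the same linearizable schedules. The lower bounds then follow
from Lemma~\ref{lem:script}. \qed
\end{proof}

In particular, the problem is undecidable for deques and for priority queues
with FIFO tie-breaking, and decidable for priority queues with LIFO
tie-breaking.

\section{Conclusion}

We showed that bounding the number of threads does not make Linearizability
decidable for the FIFO queue, and that among containers the queue is the only
obstacle. No container from which an item can be removed escapes the
$\EXPSPACE$ lower bound. The data independence assumed in~\cite{BEEH15,BEW17}
therefore cannot be dropped: for the queue with two threads, it separates
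$\PSPACE$ from undecidability.

The undecidability holds under all the following restrictions: there are two
anonymous threads, two data values and one shared variable, and no instruction
both reads and writes. By Lemma~\ref{lem:cut}, it is a single final dequeue
that makes a trace non-linearizable.

We leave open the exact complexity of the queue-free containers other than the
stack, between $\EXPSPACE$ and $2\EXPSPACE$. Our reduction uses overlaps among
both the enqueues and the dequeues, so it does not settle queues with a single
producer or a single consumer. It would also be interesting to extend the
dichotomy to nondeterministic containers, such as relaxed queues.

\end{document}
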